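\documentclass[a4paper,10pt]{scrartcl}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Claim}[Thm]{Claim}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}

\newcommand\kk{\mathbf{k}}
\newcommand\X{\mathbf{X}}
\newcommand\Y{\mathbf{Y}}
\newcommand\Map{\mathbf{Map}}
\newcommand\cD{\mathcal{D}}
\newcommand\cL{\mathcal{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\cK{\mathcal{K}}
\newcommand\cc{\mathfrak{c}}
\newcommand\dd{\mathfrak{d}}
\newcommand\Xb{\overline{X}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Sym}{Sym}
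\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\title{Lagrangian structures on mapping stacks \\ with non-compact source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.} Calaque \cite{Cal} proved that restriction to the boundary is Lagrangian for derived mapping stacks with a shifted symplectic target and a compact, relatively oriented source. We remove the compactness hypothesis. Our theorem holds over any commutative ring and needs no representability.

\medskip

We show that it applies to every connected manifold, to every separated Gorenstein scheme of finite type over a regular ring, and to the de Rham stack of every smooth variety in characteristic zero. The boundary then lies, wholly or in part, at infinity. Non-degeneracy holds in arbitrary derived families, although the tangent complexes are no longer perfect.

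\medskip

We also prove converse statements. In particular we classify the relative orientations at infinity of a scheme, and find that the Gorenstein condition is necessary.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\subsection*{Previous works}

\subsubsection*{Compact sources}

Let $\Y$ be an $n$-symplectic derived stack. Pantev, To\"en, Vaqui\'e and Vezzosi \cite{PTVV}, following \cite{AKSZ}, showed that $\Map(\Upsilon,\Y)$ is $(n-d)$-symplectic when $\Upsilon$ is $d$-oriented. By \cite[Theorem 2.9]{Cal}, a relative $d$-orientation on $\Upsilon\to\Sigma$ makes
$$
rest:\Map(\Sigma,\Y)\longrightarrow\Map(\Upsilon,\Y)
$$
Lagrangian. That theorem assumes that the characteristic is zero, that the mapping stacks are Artin, and that $\Sigma$ and $\Upsilon$ are $\cO$-compact.

The construction has since been made into a fully extended TFT \cite{CHS}. It has been generalized to twisted targets and non-geometric stacks \cite{GiR,CS}, to positive characteristic \cite{Fu}, and to Poisson targets \cite{Tom}. These general theorems all keep a compactness hypothesis, which makes the cohomology of perfect complexes on the source perfect. It already excludes the affine line.

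\subsubsection*{Non-compact sources}

The interior of a compact manifold with boundary is covered by \cite{Cal}, and this is used in \cite{PT1}. Complexes with proper support on certain open Calabi-Yau varieties are treated in \cite{KPS}, and $\ell$-adic local systems in \cite{Pr}. Hennion \cite{He} introduced symplectic Tate stacks and transgressed symplectic forms along formal spheres.

The closest result to ours is due to Pantev and To\"en \cite{PT2}. For a smooth variety $X$ in characteristic zero they put a Lagrangian structure on the restriction of flat vector bundles to the formal boundary of $X$. Their notion of Lagrangian structure rests on formal representability at field-valued points. Formal boundaries also appear in \cite{BT,Ef,HPV}, and their duality theory is studied from a categorical point of view in \cite{Gao1,Gao2}.

\subsection*{Main results}

For a fixed target, our results give the following.
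\begin{quote}
\textit{Let $\Y$ be an $n$-symplectic derived stack over $\kk$ with perfect cotangent complex. In each of the three cases below, $\Map(\Upsilon,\Y)$ is $(n-d)$-symplectic and $\Map(\Sigma,\Y)\to\Map(\Upsilon,\Y)$ has a natural Lagrangian structure.}
\end{quote}
\begin{enumerate}
\item $\kk$ is any ring, $\Sigma$ is the Betti stack of a connected oriented $(d+1)$-manifold, possibly of infinite topological type, and $\Upsilon$ is the pro-homotopy type of its ends (Theorem \ref{thm-betti}).
\item $\kk$ is regular of finite dimension (for instance a field or $\mathbb Z$), and $\Sigma=X$ is a separated scheme of finite type with dualizing complex $\cO_X(-Z)[d+1]$. Here $Z$ is an effective Cartier divisor, possibly empty, and $\Upsilon$ is the union of $Z$ with the formal boundary $\partial X$ (Theorems \ref{thm-scheme} and \ref{thm-divisor}). Neither $X$ nor $Z$ has to be proper, smooth or reduced.
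\item $\kk$ is a field of characteristic zero, $\Sigma=X_{dR}$ for a smooth variety $X$ with $d=2\dim X-1$, and $\Upsilon$ is its formal boundary (Theorem \ref{thm-dR}).
\end{enumerate}
The first two cases contain the two families of examples of \cite[Section 3]{Cal}. The third is a version of the Lagrangian theorem of \cite{PT2} for all targets, with non-degeneracy at all derived points. As far as we know, the second is new already for $\Y=BG$ and $X$ a smooth affine Calabi-Yau threefold.

All three follow from one transgression theorem (Theorem \ref{thm-main}), which contains \cite[Theorem 2.9]{Cal}. It allows twisted targets, and for those no orientability or Calabi-Yau condition is needed. We also examine the hypotheses that remain:
\begin{itemize}
\item for untwisted targets in characteristic zero, our orientation condition on the source is necessary as well as sufficient (Theorem \ref{thm-main}(3));
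\item relative orientations on $\partial X\to X$ are exactly the identifications of the dualizing complex of $X$ with an invertible object (Theorem \ref{thm-scheme});
\item under the continuum hypothesis, the result fails for some target whose cotangent complex is not perfect (Proposition \ref{prop-CH}).
\end{itemize}

The main ingredient is a Serre duality on $\partial X$ for arbitrary families of perfect complexes, which are not assumed to extend across the divisor at infinity (Proposition \ref{prop-duality}). We regard cohomology as a functor of a coefficient module, as one does for pro-cotangent spaces \cite{GaR}, and we dualize that functor. The resulting statement can be localized on a compactification. There it becomes a form of Greenlees' duality for Tate cohomology \cite{Gr}. Our description of compact supports by means of the formal boundary goes back to \cite{Ha1,Sch,PT2}.

\subsection*{Description of the paper}

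Section 1 defines symplectic and Lagrangian structures when tangent complexes are not perfect. Section 2 introduces a class of sources that includes boundaries at infinity, and proves the transgression theorem. Section 3 constructs the relative orientations. We end with an example and with the limits of the results.

\subsubsection*{Notation}

\begin{itemize}
\item $\kk$ is a commutative ring and \emph{algebras} are simplicial commutative $\kk$-algebras. A \emph{prestack} is a functor from algebras to spaces, and a \emph{stack} is a prestack with \'etale descent.
\item Categories are $(\infty,1)$-categories and all operations are derived. $\Hom$ and $\Nat$ are mapping spectra. Size issues are handled with universes.
\item $\cD(A)$ is the category of $A$-modules $M$ with $\pi_iM=0$ for $i\ll0$. We use the same notation for quasi-coherent complexes on quasi-compact separated derived schemes.
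\item $X_A=X\times\Spec A$, and $E^\vee$ is the dual of a perfect complex $E$. An \emph{invertible object} is locally a shifted line bundle.
\end{itemize}

\section{Shifted symplectic structures without finiteness}

\subsection{Duality for exact functors}\label{ss-dual}

Let $\Ex(A)$ be the category of exact functors from $\cD(A)$ to spectra. Applying $\Omega^\infty$ identifies it with the category of reduced excisive functors from connective $A$-modules to spaces. This follows from \cite[\S1.4.2]{Lu}, on extending functors by $T(M)=T(M[r])[-r]$ for $r\gg0$.

The \emph{dual} of $T\in\Ex(A)$ is the exact functor
$$
T^*(M):=\Nat(T,M\otimes_A-)\,.
$$
A \emph{pairing of degree $n$} between $T$ and $T'$ is a natural map of spectra $T(M)\otimes T'(N)\to M\otimes_AN[n]$, or equivalently a map $T\to T'^*[n]$. By the above identification, used twice, it is also the same as a natural map $\Omega^\infty T(M)\times\Omega^\infty T'(N)\to\Omega^\infty(M\otimes_AN[n])$ for connective $M,N$. We will use three formal facts.
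\begin{itemize}
\item[(D1)] If $T=\colim_\alpha\Hom_A(P_\alpha,-)$ with $P_\alpha\in\cD(A)$, then $T^*=\lim_\alpha(P_\alpha\otimes_A-)$, by the Yoneda lemma. In particular $(E\otimes_A-)^*=E^\vee\otimes_A-$ for $E$ perfect.
\item[(D2)] If $l$ is left adjoint to $r$, then $\Nat(h,g\circ l)\simeq\Nat(h\circ r,g)$. The equivalence is given by precomposing with $r$ and applying the counit.
\item[(D3)] Let $F\to T\to U$ and $F'\to T'\to U'$ be fiber sequences. Suppose we have a pairing of degree $n+1$ between $U$ and $U'$, and a nullhomotopy of its restriction to $T$ and $T'$. Then we get a morphism of fiber sequences
\begin{equation}\label{eq-ladder}
\vcenter{\xymatrix{
F\ar[r]\ar[d] & T\ar[r]\ar[d] & U\ar[d]\\
T'^*[n]\ar[r] & F'^*[n]\ar[r] & U'^*[n+1]\,.}}
\end{equation}
If two vertical maps are equivalences, so is the third.
\end{itemize}

\subsection{Symplectic and Lagrangian structures}

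\subsubsection{Closed forms and their pairings}

For a morphism of algebras $B\to C$, let $F^\bullet$ be the Hodge filtration of its derived de Rham complex. For $m\geq3$ put
$$
Q_m(C/B):=(F^2/F^m)[2]\in\cD(B)\,.
$$
This is functorial in $B\to C$ and commutes with base change in $B$. We have $Q_3(C/B)=\Lambda^2\mathbb L_{C/B}$. A \emph{closed $2$-form of degree $n$} on a prestack $\X$ is a map
$$
\X(A)\longrightarrow\lim_m\Omega^\infty\big(Q_m(A/\kk)[n]\big)
$$
natural in $A$. In characteristic zero this is the notion of \cite{PTVV}. For other characteristics compare \cite[\S6.1]{MRT}.

We say that $\X$ \emph{has tangent functors} if, for each $x\in\X(A)$, the functor sending a connective module $M$ to the fiber of $\X(A\oplus M)\to\X(A)$ at $x$ is excisive. It then defines $T_{\X,x}\in\Ex(A)$. If $\X$ has a perfect cotangent complex, then $T_{\X,x}=x^*\mathbb T_\X\otimes_A-$.

For connective $C$-modules $M,N$, the tautological derivation of the trivial square-zero extension $C\oplus M\oplus N$ induces
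$$
\beta:\Lambda^2\mathbb L_{(C\oplus M\oplus N)/B}\longrightarrow\Lambda^2_C(M\oplus N)\longrightarrow M\otimes_CN\,.
$$
This map is natural in $(B,C,M,N)$ and compatible with base change in $B$. Now a point of $\Omega^\infty T_{\X,x}(M)\times\Omega^\infty T_{\X,x}(N)$ is a lift of $x$ to $A\oplus M\oplus N$. Evaluating a closed $2$-form of degree $n$ on this lift and applying $\beta$, we get a pairing of degree $n$ of $T_{\X,x}$ with itself. We call it the \emph{underlying pairing}.

\begin{Def}\label{def-symp}
Let $f:\mathbf L\to\X$ be a morphism of prestacks with tangent functors. A closed $2$-form $\omega$ of degree $n$ on $\X$ is \emph{symplectic} if $T_{\X,x}\to T_{\X,x}^*[n]$ is an equivalence for every algebra $A$ and every $x\in\X(A)$.

An \emph{isotropic structure} on $f$ is a path from $f^*\omega$ to $0$. It is \emph{Lagrangian} if $\omega$ is symplectic and the map
$$
\fib\big(T_{\mathbf L,x}\to T_{\X,f(x)}\big)\longrightarrow T^*_{\mathbf L,x}[n-1]
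$$
given by (D3) is an equivalence for every $A$ and every $x\in\mathbf L(A)$.
\end{Def}
By (D1), these are the usual definitions when the cotangent complexes are perfect.

\subsubsection{Twisted targets}

Fix a stack $S$ and an invertible object $\cL$ on it. Let $\Y\to S$ be a morphism of stacks with perfect relative cotangent complex, and write $\mathbb T=\mathbb T_{\Y/S}$. An \emph{$\cL$-twisted closed $2$-form of degree $n$} is a compatible family of points of
$$
\lim_m\Omega^\infty\big(\cL_B\otimes_BQ_m(C/B)[n]\big)\,,
$$
indexed by the maps $\Spec C\to\Spec B\to S$ together with a lift $\Spec C\to\Y$ (compare \cite{GiR,CS}). By $\beta$ and (D1) it gives a morphism $\mathbb T\otimes\mathbb T\to\cL[n]$. If this identifies $\mathbb T$ with $\mathbb T^\vee\otimes\cL[n]$, we call $\Y$ an \emph{$\cL$-twisted $n$-symplectic target}.

\begin{Exa}\label{exa-untwisted}
If $\Y_0$ is $n$-symplectic over $\kk$, with perfect cotangent complex, then $\Y_0\times S$ is an $\cO_S[d+1]$-twisted $(n-d-1)$-symplectic target.
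\end{Exa}

\section{Lagrangian structures on mapping stacks}

\subsection{Sources}

\subsubsection{Charts}

A family of punctured formal discs over $A$ has ring of functions $A(\!(t)\!)$, which is not $A\otimes\kk(\!(t)\!)$. Sources must therefore remember how to complete.

\begin{Def}
A \emph{chart} over $S$ is a diagram of algebras $R=\big(B'\leftarrow B\to(B_j)_{j\geq1}\big)$ together with a map $\Spec B'\to S$. Here $(B_j)$ is an inverse system of $B$-algebras whose transition maps are surjective on $\pi_0$. Morphisms of charts are morphisms of diagrams over $S$, taken in the geometric direction. For $V\in\cD(\kk)$ we put
$$
R(V):=B'\otimes_B\lim_j(B_j\otimes_\kk V)\,.
$$
\end{Def}
The functor $R$ is exact and lax symmetric monoidal. By the surjectivity assumption it preserves connective objects. The same formula sends an algebra $A$ to a $B'$-algebra $R(A)$, and $A$-modules to $R(A)$-modules. Trivial square-zero extensions commute with these limits and with base change, so that
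\begin{equation}\label{eq-sqzero}
R(A\oplus M)\simeq R(A)\oplus R(M)\,.
\end{equation}
If $B_j=B$ for all $j$, then $R(A)=B'\otimes A$. The chart $\big(\kk[t^{\pm1}]\leftarrow\kk[t]\to(\kk[t]/t^j)\big)$ gives $A(\!(t)\!)$.

\subsubsection{Mapping prestacks and cohomology}

A \emph{source} over $S$ is a pro-object $\Sigma=(\Sigma_\alpha)$ in presheaves of spaces on charts. A contravariant functor $\Psi$ on charts extends to sources by
$$
\Psi(\Sigma):=\colim_\alpha\lim_{R\to\Sigma_\alpha}\Psi(R)\,.
$$
Natural transformations extend too. If $\Sigma_\alpha$ is presented as a colimit of charts, the inner limit may be taken over that presentation. We define in this way:
\begin{itemize}
\item the space $\Map_S(\Sigma,\Y)(A)$, from the spaces of $S$-morphisms $\Spec R(A)\to\Y$;
\item the category $\Perf(\Sigma_A)$, from the categories $\Perf(R(A))$;
\item for $E=(E_R)\in\Perf(\Sigma_A)$ and $M\in\cD(A)$, the module $\Gamma(\Sigma;E,M)$, from the modules $E_R\otimes_{R(A)}R(M)$. The colimit is taken over the indices beyond one where $E$ is defined.
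\end{itemize}
We write $\Gamma(\Sigma;E)\in\Ex(A)$ for the last construction as a functor of $M$. There are cup products
$$
\Gamma(\Sigma;E,M)\otimes\Gamma(\Sigma;E',N)\longrightarrow\Gamma(\Sigma;E\otimes E',M\otimes_AN)\,.
$$
Note that $\Gamma(\Sigma;\cL,M)$ depends only on the $\kk$-module underlying $M$. For a morphism $\Upsilon\to\Sigma$ we put $\Gamma(\Sigma,\Upsilon;E):=\fib\big(\Gamma(\Sigma;E)\to\Gamma(\Upsilon;E)\big)$.

A stack over $S$ defines a source, namely the colimit of the constant charts of the affines mapping to it. The three constructions then have their usual meaning.

\subsubsection{Relative orientations}

\begin{Def}\label{def-or}
Let $\Upsilon\to\Sigma$ be a morphism of sources over $S$. A \emph{relative fundamental class} with coefficients in $\cL$ is a morphism $\eta:\Gamma(\Sigma,\Upsilon;\cL)\to\id$ in $\Ex(\kk)$. We write $\partial\eta:\Gamma(\Upsilon;\cL)\to\id[1]$ for its composite with the connecting map.

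We call $\eta$ a \emph{relative orientation} if, for every algebra $A$, cup product followed by $\partial\eta$, resp.~$\eta$, induces equivalences
\begin{itemize}
\item[(O1)] $\Gamma(\Upsilon;E)\to\Gamma(\Upsilon;E^\vee\otimes\cL)^*[1]$ for all $E\in\Perf(\Upsilon_A)$;
\item[(O2)] $\Gamma(\Sigma,\Upsilon;E)\to\Gamma(\Sigma;E^\vee\otimes\cL)^*$ for all $E\in\Perf(\Sigma_A)$.
\end{itemize}
\end{Def}
Here $\id$ stands for the forgetful functor to spectra. The restriction of $\partial\eta$ to $\Gamma(\Sigma;\cL)$ is canonically null. For $E\in\Perf(\Sigma_A)$, the maps (O2) and (O1) are the outer vertical maps of the resulting diagram \eqref{eq-ladder}. For a relative orientation, the middle map
\begin{itemize}
\item[(O3)] $\Gamma(\Sigma;E)\to\Gamma(\Sigma,\Upsilon;E^\vee\otimes\cL)^*$
\end{itemize}
is thus an equivalence as well. It is again given by cup product and $\eta$. We refer to all three as the \emph{duality maps} of $\eta$.

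\begin{Rem}\label{rem-compact}
Let $\Sigma$ and $\Upsilon$ be $\cO$-compact stacks and $\cL=\cO[d+1]$. Then $\Gamma(\Sigma;E)=\Gamma(\Sigma_A,E)\otimes_A-$ with $\Gamma(\Sigma_A,E)$ perfect, and similarly for $\Upsilon$. By (D1), $\eta$ amounts to a fundamental class on $\Upsilon$ and a boundary structure. Definition \ref{def-or} then becomes \cite[Definition 2.8]{Cal}, read after every base change, which is how it is used there.
\end{Rem}

\subsection{The transgression theorem}

\begin{Thm}\label{thm-main}
Let $\Upsilon\to\Sigma$ be a morphism of sources over $S$, with a relative fundamental class $\eta$ with coefficients in $\cL$. Let $(\Y,\omega)$ be an $\cL$-twisted $n$-symplectic target, and consider
$$
rest:\Map_S(\Sigma,\Y)\longrightarrow\Map_S(\Upsilon,\Y)\,.
$$
\begin{enumerate}
\item Both prestacks have tangent functors. There is a closed $2$-form of degree $n+1$ on $\Map_S(\Upsilon,\Y)$ and an isotropic structure on $rest$, natural in $\eta$ and $\omega$.
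\item If $\eta$ is a relative orientation, then this form is symplectic and this isotropic structure is Lagrangian.
\item Let $\kk$ be a field of characteristic zero, $S=\Spec\kk$ and $\cL=\kk[d+1]$. If the conclusion of (2) holds for the single target $\mathbf{Perf}$, then $\eta$ is a relative orientation.
\end{enumerate}
\end{Thm}
By Example \ref{exa-untwisted} and Remark \ref{rem-compact}, this contains \cite[Theorem 2.9]{Cal}.

\begin{proof}
\emph{Tangent functors.} Let $\xi\in\Map_S(\Sigma,\Y)(A)$. By \eqref{eq-sqzero}, on a chart $R$ the lifts of $\xi$ to $A\oplus M$ form the space $\Omega^\infty\big(\xi^*\mathbb T\otimes_{R(A)}R(M)\big)$. Limits and filtered colimits commute with fibers and with $\Omega^\infty$. So the tangent functor at $\xi$ exists and equals $\Gamma(\Sigma;\xi^*\mathbb T)$. The same holds for $\Upsilon$.

\medskip

\emph{Transgression.} We need a replacement for the K\"unneth map of \cite{PTVV}. Given a chart $R$, write $\widehat V=\lim_j(B_j\otimes V)$. Base change, and functoriality for $(B\to\widehat A)\to(B_j\to B_j\otimes A)$, give
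$$
\kappa:Q_m\big(R(A)/B'\big)\simeq B'\otimes_BQ_m(\widehat A/B)\longrightarrow B'\otimes_B\lim_jQ_m\big((B_j\otimes A)/B_j\big)\simeq R\big(Q_m(A/\kk)\big)\,.
$$
This is natural in $R$, $A$ and $m$. Evaluate $\omega$ on an $S$-morphism $\Spec R(A)\to\Y$, relatively to $B'$, and apply $\kappa$. Extending from charts to sources, we get a map
$$
\omega_\Sigma:\Map_S(\Sigma,\Y)(A)\longrightarrow\lim_m\Omega^\infty\Big(\Gamma\big(\Sigma;\cL,Q_m(A/\kk)\big)[n]\Big)
$$
which is natural in $A$ and $\Sigma$. Then $\partial\eta\circ\omega_\Upsilon$ is a closed $2$-form of degree $n+1$ on $\Map_S(\Upsilon,\Y)$. Its pull-back along $rest$ is the composite of $\omega_\Sigma$ with $\Gamma(\Sigma;\cL)\to\Gamma(\Upsilon;\cL)\to\id[1]$. The canonical nullhomotopy of the latter is the isotropic structure. This proves (1).

\medskip

\emph{Underlying pairings.} For connective $A$-modules $M,N$, apply the naturality of $\beta$ to
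$$
(B,\widehat A,\widehat M,\widehat N)\longrightarrow(B_j,B_j\otimes A,B_j\otimes M,B_j\otimes N)\,.
$$
Take the limit over $j$ and extend scalars to $B'$. This gives a commutative square, natural in $R$, $M$ and $N$:
$$
\xymatrix{
\Lambda^2\mathbb L_{R(A\oplus M\oplus N)/B'}\ar[r]^-\kappa\ar[d]_\beta & R\big(\Lambda^2\mathbb L_{(A\oplus M\oplus N)/\kk}\big)\ar[d]^{R(\beta)}\\
R(M)\otimes_{R(A)}R(N)\ar[r] & R(M\otimes_AN)\,.}
$$
Its bottom arrow is the product. Hence evaluating $\omega_\Sigma$ on lifts of $\xi$ to $A\oplus M\oplus N$ and applying $\beta$ gives the map
$$
\Gamma(\Sigma;\xi^*\mathbb T,M)\otimes\Gamma(\Sigma;\xi^*\mathbb T,N)\longrightarrow\Gamma(\Sigma;\cL,M\otimes_AN)[n]
$$
defined by cup product and $\mathbb T\otimes\mathbb T\to\cL[n]$. This identification is natural in $\Sigma$. It is therefore compatible with $\partial\eta$ and with the nullhomotopy above.

Put $E=\xi^*\mathbb T$, for $\xi$ a point of either mapping prestack, and identify $E$ with $E^\vee\otimes\cL[n]$. We have shown that the two maps of Definition \ref{def-symp} are the duality maps (O1) and (O2) for $E$. This proves (2).

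\medskip

\emph{Converse.} The stack $\mathbf{Perf}$ is $2$-symplectic, with tangent complex $\mathcal End(\mathcal E)[1]$ for $\mathcal E$ the universal complex \cite[\S2.3]{PTVV}. Let $E$ be perfect on $\Sigma_A$ or on $\Upsilon_A$, and let $\xi$ classify $E\oplus\cO$. Then $E[1]$ is a retract of $\xi^*\mathbb T$. The duality map for $\xi^*\mathbb T$ is an equivalence by assumption. Duality maps are exact and natural in the complex, so the one for $E$ is an equivalence.
\end{proof}

\section{Relative orientations at infinity}

\subsection{Topological context}

Let $W$ be a connected, second countable topological manifold of dimension $d+1$, without boundary. Let $S=W_B$ be its Betti stack and $\cL=or_W[d+1]$ its shifted orientation sheaf. Define the source
$$
\partial W:=\big((W\setminus K)_B\big)_K\,,
$$
where $K$ runs over the compact subsets. Perfect complexes on these Betti stacks are local systems of perfect modules, and $\Gamma(W_B,\partial W;E,M)=\Gamma_c(W,E\otimes_AM)$. Integration thus defines a relative fundamental class $\eta$. If $W$ is the interior of a compact manifold, $\partial W$ is equivalent to the ordinary boundary.

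\begin{Thm}\label{thm-betti}
Over any ring $\kk$, the class $\eta$ is a relative orientation on $\partial W\to W_B$.
\end{Thm}
\begin{proof}
Let $O\subset W$ be open, and let $E$ be a local system of perfect $A$-modules of bounded amplitude on $O$. By Poincar\'e duality, $\Gamma_c(O,E)\in\cD(A)$ is the homology of $O$ with coefficients in $E\otimes\cL^{-1}$. So cup product and integration identify $\Gamma(O_B;E^\vee\otimes\cL)$ with $\Hom_A(\Gamma_c(O,E),-)$. By (D1) they give an equivalence
\begin{equation}\label{eq-PD}
\Gamma_c(O,E\otimes_AM)\simeq\Gamma(O_B;E^\vee\otimes\cL)^*(M)\,.
\end{equation}
For $O=W$ this is (O2).

For (O1), let $E$ be defined on $W\setminus K_0$. We may assume that $K_0\neq\emptyset$. Let $K_1$ be a compact neighborhood of $K_0$. A component of $W\setminus K_0$ which is not contained in $K_1$ meets the frontier of $K_1$, so there are finitely many of these. Replacing $K_0$ by $K_1$, we may thus assume that $E$ has bounded amplitude.

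For $K\supset K_0$, let $\mathcal F_K$ be the extension by zero of $E\otimes_AM$ from $W\setminus K$ to $W$. There is a fiber sequence
$$
\Gamma(W,\mathcal F_K)\longrightarrow\Gamma(\partial W;E,M)\overset{\rho_K}{\longrightarrow}\Gamma_c(W\setminus K,E\otimes_AM)[1]\,.
$$
Duality turns colimits into limits, so \eqref{eq-PD} gives
$$
\Gamma(\partial W;E^\vee\otimes\cL)^*(M)\simeq\lim_K\Gamma_c(W\setminus K,E\otimes_AM)\,.
$$
Under this equivalence the map (O1) is $\lim_K\rho_K$. Indeed, multiplication by sections of $E^\vee\otimes\cL\otimes_AN$ over $W\setminus K$ defines morphisms of sheaves $\mathcal F_K\to\cL\otimes M\otimes_AN$ on $W$, and these commute with the connecting maps. The fiber of (O1) is therefore
$$
\lim_K\Gamma(W,\mathcal F_K)=\fib\Big(\Gamma(W,\mathcal F_{K_0})\to\lim_K\Gamma(K,\mathcal F_{K_0}|_K)\Big)\,.
$$
This vanishes, because compact subsets and their interiors are mutually cofinal and the interiors cover $W$.
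\end{proof}

\subsection{Algebro-geometric context}

In this Subsection $\kk$ is regular Noetherian of finite dimension, and $X$ is a separated $\kk$-scheme of finite type. We take $S=X$ and write $\cK_X$ for the dualizing complex of $X$ over $\kk$. It is bounded and coherent, and it is invertible exactly when $X$ is Gorenstein.

\subsubsection{The formal boundary}\label{sss-boundary}

A \emph{compactification} is a proper $\kk$-scheme $\Xb$ containing $X$ as the complement of an effective Cartier divisor $D$. One exists, by Nagata's theorem and a blow-up. Compactifications form a cofiltered poset, since two of them are dominated by the schematic closure of $X$ in their product. A morphism $\pi:\Xb'\to\Xb$ of compactifications satisfies $\pi^{-1}(X)=X$.

A \emph{patch} is a pair $(\Xb,U)$, where $U=\Spec B$ is an affine open of $\Xb$ and $D\cap U$ is the zero locus of some $t\in B$. We write $(\Xb',U')\leq(\Xb,U)$ if $\Xb'$ maps to $\Xb$ and $U'$ maps into $U$. With $\mathfrak a=\sqrt{(t)}$, we have a morphism of charts over $X$
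$$
R^\partial_U:=\big(B[1/t]\leftarrow B\to(B/\mathfrak a^j)_j\big)\longrightarrow R^o_U:=\big(B[1/t]\leftarrow B\to(B)_j\big)\,.
$$
It does not depend on $t$ and is functorial in the patch.

A \emph{collar} $\cc$ is a compactification with a finite cover by patches $U_1,\dots,U_r$. Let $\mathcal P_\cc$ be the poset of patches lying below some $(\Xb,U_i)$, and put
$$
\partial_\cc X:=\colim_{\mathcal P_\cc}R^\partial_U\simeq\colim_{\emptyset\neq I\subset\{1,\dots,r\}}R^\partial_{U_I}\,,\qquad U_I=\bigcap_{i\in I}U_i\,.
$$
The equivalence holds by cofinality: the sets $I$ such that a given patch of $\mathcal P_\cc$ lies below $U_I$ form a poset with a largest element.

Collars are cofiltered under inclusion of the $\mathcal P_\cc$. The \emph{formal boundary} is the source $\partial X:=(\partial_\cc X)_\cc$. It involves no choice. The same construction with $R^o$ gives a source which receives a map from $\partial X$. By Zariski descent this source has the same mapping prestacks, perfect complexes and cohomology as $X$, so we denote it by $X$. We write $\Gamma_c(X;E):=\Gamma(X,\partial X;E)$.

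\subsubsection{Local duality}

Fix a patch and an algebra $A$, and put $C=B\otimes A$. For $K\in\cD(C)$ let $\widehat K=\lim_j(B/\mathfrak a^j\otimes_BK)$. As $B$ is Noetherian, this is the derived $t$-completion of $K$. Define
$$
\Phi^o(K):=K[1/t]\,,\qquad\Phi^\partial(K):=\widehat K[1/t]\,,\qquad\Phi^c:=\fib(\Phi^o\to\Phi^\partial)\,.
$$
The first two functors are lax symmetric monoidal, and they send $B\otimes M$ to $R^o_U(M)$ and $R^\partial_U(M)$. The fiber of $K\to\widehat K$ is $\Hom_C(C[1/t],K)$, on which $t$ is invertible. Hence
$$
\Phi^c(K)\simeq\fib(K\to\widehat K)\simeq\Hom_C(C[1/t],K)\,.
$$
We get a map $\varepsilon:\Phi^c\to\id$, natural in the patch.

\begin{Claim}\label{claim-coherent}
Let $G$ be a bounded coherent complex of $B$-modules such that $G[1/t]$ is perfect over $B[1/t]$. For each of the three functors $\Phi$, the natural map $\theta_G:G\otimes_B\Phi(K)\to\Phi(G\otimes_BK)$ is an equivalence.
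\end{Claim}
\begin{proof}
If $G$ is perfect this follows from exactness. In general $G[1/t]$ is a retract of a bounded complex of finite free $B[1/t]$-modules. Clearing denominators, that complex is $P[1/t]$ with $P$ perfect over $B$. Morphisms of bounded coherent complexes commute with localization. So there are maps $G\to P\to G$ whose composite is a power of $t$. Since $t$ is invertible on the source and target of $\theta$, it follows that $\theta_G$ is a retract of $\theta_P$.
\end{proof}

Call $(a,b,\delta)$ a \emph{dual triple} if it is one of $(c,o,0)$, $(o,c,0)$ and $(\partial,\partial,1)$. For each of them we have a pairing
$$
\Phi^a(K')\otimes\Phi^b(K)\longrightarrow\Phi^c(K'\otimes_CK)[\delta]\overset{\varepsilon}{\longrightarrow}K'\otimes_CK[\delta]\,.
$$
The first arrow is the product, followed in the third case by the connecting map.

\begin{Claim}\label{claim-local}
For each dual triple, $\Phi^a\to(\Phi^b)^*[\delta]$ is an equivalence in $\Ex(C)$.
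\end{Claim}
\begin{proof}
Let $u:\id\to\Phi^o$ be the localization map. The functor $\Phi^o$ is the colimit of $\Hom_C(C,-)$ along multiplication by $t$, and $\Phi^c$ is the corresponding limit. So (D1) gives $(\Phi^o)^*\simeq\Phi^c$, with $u^*=\varepsilon$. Since $\varepsilon$ is corepresented by $C\to C[1/t]$, it also gives $(\Phi^c)^*\simeq\Phi^o$, with $\varepsilon^*=u$.

The maps for the first two triples thus become endomorphisms $\varphi$ of $\Phi^c$ and $\psi$ of $\Phi^o$. Unitality of the product gives $\varepsilon\varphi\simeq\varepsilon$ and $\psi u\simeq u$. Hence $\varphi$ and $\psi$ are equivalences on modules on which $t$ is invertible. For any $K$, the modules $\Phi^c(K)$ and $\Phi^o(K)$ are of this kind. Moreover $\Phi^c$ inverts $\Phi^c(K)\to K$, and $\Phi^o$ inverts $K\to\Phi^o(K)$. By naturality, $\varphi$ and $\psi$ are equivalences on every $K$.

The third case follows from (D3), applied to $\Phi^c\to\Phi^o\to\Phi^\partial$.
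\end{proof}

\subsubsection{Global duality}

Fix a collar $\cc$, and let $p:\Xb_A\to\Spec A$ be the projection. Let $E$ be perfect on $X_A$ if $a\in\{o,c\}$, and on $(\partial_\cc X)_A$ if $a=\partial$. For $K\in\cD(\Xb_A)$ put
$$
h^a_E(K):=\lim_IE_I\otimes\Phi^a\big(K(U_I)\big)\,.
$$
The tensor product is over $R^o_{U_I}(A)$, resp.~$R^\partial_{U_I}(A)$. For $a=c,o,\partial$ the functor $h^a_E\circ p^*$ is $\Gamma_c(X;E)$, $\Gamma(X;E)$ and $\Gamma(\partial_\cc X;E)$ respectively, computed with the collar $\cc$.

The choice of collar does not matter. Let $\cc'=(\Xb',(U'_j))$ refine $\cc$, with $\pi:\Xb'\to\Xb$, and write $h'$ for its functors. By the cofinality argument of \S\ref{sss-boundary}, $h'$ is a limit over the patches $\pi^{-1}(U_I)\cap U'_J$. Take the finite limit over $J$ first. As $\Phi^a$ is exact, we get
\begin{equation}\label{eq-refine}
h'^a_E(K')\simeq h^a_E(\pi_*K')\,,
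\end{equation}
compatibly with products and with $\varepsilon$. The cone of $\cO_{\Xb}\to\pi_*\cO_{\Xb'}$ is bounded, coherent and zero on $X$. By Claim \ref{claim-coherent}, the map $h^a_E(\cO_{\Xb}\otimes M)\to h'^a_E(\cO_{\Xb'}\otimes M)$ is therefore an equivalence. So the cohomology of $E$ can be computed on any collar where $E$ is defined.

Since $p_*K=\lim_IK(U_I)$, the local pairings give, for each dual triple,
\begin{equation}\label{eq-sheafpairing}
h^a_E(K')\otimes h^b_{E^\vee}(K)\longrightarrow p_*(K'\otimes K)[\delta]\,.
\end{equation}
Take $K'=\cK_{\Xb}\otimes_\kk M$ and $K=p^*N$, and apply the trace $\Gamma(\Xb,\cK_{\Xb})\to\kk$. This gives a pairing with values in $M\otimes_AN[\delta]$.

\begin{Prop}\label{prop-duality}
For each dual triple, every algebra $A$ and every $E$, this pairing induces an equivalence
$$
h^a_E(\cK_{\Xb}\otimes_\kk M)\overset{\sim}{\longrightarrow}(h^b_{E^\vee}\circ p^*)^*(M)[\delta]\,.
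$$
\end{Prop}
\begin{proof}
\emph{Step 1.} We show that for every $K'\in\cD(\Xb_A)$ the pairing \eqref{eq-sheafpairing} induces an equivalence
\begin{equation}\label{eq-step1}
h^a_E(K')\longrightarrow\Nat\big(h^b_{E^\vee},p_*(K'\otimes-)\big)[\delta]\,.
\end{equation}
Both sides are exact in $K'$, and $K'$ is the finite limit of the direct images of its restrictions to the $U_J$. So we may assume that $K'=\iota_*K''$, where $\iota:(U_J)_A=\Spec C\to\Xb_A$.

For any $K\in\cD(C)$, the projection
$$
h^a_E(\iota_*K)\longrightarrow E_J\otimes\Phi^a(K)
$$
is an equivalence. Indeed, in the diagram defining the left side, the map from the term $I$ to the term $I\cup J$ is an equivalence. The map $I\mapsto I\cup J$ is left adjoint to the inclusion of the poset of subsets containing $J$. So the limit may be taken over that poset, in which $J$ is initial. The same applies to $h^b_{E^\vee}$.

Next, $p_*(\iota_*K''\otimes-)\simeq K''\otimes_C\iota^*(-)$, again by projection to the term $J$. Applying (D2) to $\iota^*\dashv\iota_*$ turns \eqref{eq-step1} into a map
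$$
E_J\otimes\Phi^a(K'')\longrightarrow\Nat\big(E_J^\vee\otimes\Phi^b,K''\otimes_C-\big)[\delta]\,.
$$
All our identifications are projections to the term $J$, so this is the map defined by the local pairing. It is natural and exact in the perfect module $E_J$. Perfect modules over a ring are generated by the ring under shifts, cones and retracts. So it is an equivalence by Claim \ref{claim-local}.

\medskip

\emph{Step 2.} The functor $p_\sharp:=p_*(\cK_{\Xb}\otimes-)$ is left adjoint to $p^*$, with counit given by the trace. To see this, consider the resulting map
$$
\Hom(K,p^*N)\longrightarrow\Hom_A(p_\sharp K,N)
$$
for an arbitrary quasi-coherent complex $K$. Both sides send colimits in $K$ to limits. Perfect complexes generate the quasi-coherent ones on $\Xb$ \cite{Ne}, so we may take $K=P\otimes_\kk A$ with $P$ perfect. The map is then
$$
\Gamma(\Xb,P^\vee)\otimes_\kk N\longrightarrow\Hom_\kk\big(\Gamma(\Xb,P\otimes\cK_{\Xb}),N\big)\,.
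$$
The complex $\Gamma(\Xb,P^\vee)$ is perfect, because $\Xb$ is proper and $\kk$ is regular. By Grothendieck duality its dual is $\Gamma(\Xb,P\otimes\cK_{\Xb})$. So the map is an equivalence. Both $p_\sharp$ and $p^*$ preserve the categories $\cD$.

\medskip

\emph{Step 3.} For $K'=\cK_{\Xb}\otimes_\kk M$ we have $p_*(K'\otimes-)\simeq M\otimes_Ap_\sharp(-)$. By (D2), the target of \eqref{eq-step1} is then $\Nat(h^b_{E^\vee}\circ p^*,M\otimes_A-)[\delta]$. This identification sets $K=p^*N$ and applies the trace, so we obtain the map of the statement.
\end{proof}

\subsubsection{Classification of relative orientations}

Let $\cL$ be invertible on $X$. Apply Proposition \ref{prop-duality} to the triple $(o,c,0)$, with $A=M=\kk$ and $E=\cL^{-1}$. It gives an equivalence
\begin{equation}\label{eq-classes}
\Hom_X(\cL,\cK_X)\overset{\sim}{\longrightarrow}\Nat\big(\Gamma_c(X;\cL),\id\big)\,,\qquad s\longmapsto\eta_s\,.
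\end{equation}
It is independent of the collar. This follows from \eqref{eq-refine}, because the trace $\pi_*\cK_{\Xb'}\to\cK_{\Xb}$ is the identity on $X$ and is compatible with the traces to $\kk$.

\begin{Thm}\label{thm-scheme}
Relative fundamental classes on $\partial X\to X$ with coefficients in $\cL$ are classified by \eqref{eq-classes}. For $s:\cL\to\cK_X$ the following are equivalent:
\begin{enumerate}
\item $s$ is an equivalence;
\item $\eta_s$ is a relative orientation;
\item the map (O3), evaluated at $A=M=\kk$, is an equivalence for a family of perfect complexes generating $QCoh(X)$.
\end{enumerate}
In particular a relative orientation exists if and only if $X$ is Gorenstein, and there is then a canonical one with coefficients in $\cK_X$.
\end{Thm}
\begin{proof}
Regard $s$ as a point of $h^o_{\cL^{-1}}(\cK_{\Xb})$. By definition, $\eta_s$ is multiplication by $s$ followed by $\varepsilon$ and the trace. By associativity of the products, each duality map of $\eta_s$ factors as
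$$
h^a_E(p^*M)\overset{s}{\longrightarrow}h^a_{E\otimes\cL^{-1}}(\cK_{\Xb}\otimes_\kk M)\overset{\sim}{\longrightarrow}(h^b_{E^\vee\otimes\cL}\circ p^*)^*(M)[\delta]\,.
$$
The second arrow is Proposition \ref{prop-duality}, on any collar where $E$ is defined.

If $s$ is an equivalence, then $\cK_X$ is perfect. Claim \ref{claim-coherent}, applied to $G=\cK_{\Xb}(U_I)$, shows that the first arrow is an equivalence. So (1) implies (2), and (2) implies (3).

For $a=o$ and $A=M=\kk$, the first arrow is the map $\Gamma(X,E)\to\Gamma(X,E\otimes\cL^{-1}\otimes\cK_X)$. Under (3) it is an equivalence for a generating family. Such a family generates $\Perf(X)$ under shifts, cones and retracts, so the map is an equivalence for all perfect $E$. Hence the cone of $s$ vanishes.
\end{proof}

\subsubsection{Adding a divisor}

Let $X$ be Gorenstein, let $Z\subset X$ be an effective Cartier divisor, and put $\cL=\cK_X(Z)$. Taking the schematic closure of $Z$, every collar of $X$ induces a collar of $Z$. We form $\partial Z$ with these collars, which does not affect its cohomology, and we put
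$$
\Upsilon:=Z\coprod_{\partial Z}\partial X\,.
$$
Thus $\Map_X(\Upsilon,\Y)$ is the fiber product of $\Map_X(Z,\Y)$ and $\Map_X(\partial X,\Y)$ over $\Map_X(\partial Z,\Y)$. If $X$ is proper it is just $\Map_X(Z,\Y)$.

Apply Claim \ref{claim-coherent} to the ideal of the closure of $Z$. We get
$$
\Gamma(\partial X,\partial Z;E)\simeq\Gamma\big(\partial X;E(-Z)\big)\,,\qquad\Gamma(X,\Upsilon;E)\simeq\fib\big(\Gamma_c(X;E)\to\Gamma_c(Z;E)\big)\simeq\Gamma_c\big(X;E(-Z)\big)\,.
$$
In particular $\Gamma(X,\Upsilon;\cL)\simeq\Gamma_c(X;\cK_X)$. So the canonical class $\eta$ of Theorem \ref{thm-scheme} is also a relative fundamental class on $\Upsilon\to X$, with coefficients in $\cL$.

\begin{Thm}\label{thm-divisor}
This class is a relative orientation on $\Upsilon\to X$.
\end{Thm}
\begin{proof}
Condition (O2) for $E$ is condition (O2) of Theorem \ref{thm-scheme} for $E(-Z)$.

Let $\eta_Z$ be the composite $\Gamma_c(Z;\cL)[-1]\to\Gamma_c(X;\cK_X)\to\id$. We first check that it is a relative orientation on $\partial Z\to Z$. For $P\in\Perf(X)$, the maps (O3) form a morphism of fiber sequences
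$$
\xymatrix{
\Gamma(X;P(-Z))\ar[r]\ar[d]^\wr & \Gamma(X;P)\ar[r]\ar[d]^\wr & \Gamma(Z;P)\ar[d]\\
\Gamma_c(X;P^\vee\otimes\cL)^*\ar[r] & \Gamma_c(X;P^\vee\otimes\cK_X)^*\ar[r] & \Gamma_c(Z;P^\vee\otimes\cL[-1])^*\,.}
$$
So the third map is an equivalence. The complexes $P|_Z$ generate $QCoh(Z)$, since $Z\to X$ is affine. Criterion (3) of Theorem \ref{thm-scheme} therefore applies to $\eta_Z$.

Now let $E\in\Perf(\Upsilon_A)$ and $E'=E^\vee\otimes\cL$. As $\Upsilon$ is a push-out, we have
$$
\Gamma(\Upsilon,Z;E)\simeq\Gamma\big(\partial X;E(-Z)\big)\,,\qquad\Gamma(\Upsilon,\partial X;E')\simeq\Gamma_c(Z;E')\,.
$$
The cup product of these two functors factors through the total fiber of $\Gamma(-;\cL)$ on the push-out square, which is zero. A rotation of (D3) gives a morphism of fiber sequences
$$
\xymatrix{
\Gamma(\partial X;E(-Z))\ar[r]\ar[d] & \Gamma(\Upsilon;E)\ar[r]\ar[d] & \Gamma(Z;E)\ar[d]\\
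\Gamma(\partial X;E')^*[1]\ar[r] & \Gamma(\Upsilon;E')^*[1]\ar[r] & \Gamma_c(Z;E')^*[1]\,.}
$$
The outer maps are cup products followed by the restrictions of $\partial\eta$ to $\Gamma(\Upsilon,Z;\cL)$ and to $\Gamma(\Upsilon,\partial X;\cL)$. By naturality of connecting maps, these restrictions are, up to sign, the boundary class of $\partial X$ and $\eta_Z[1]$. So the left map is (O1) for $\partial X\to X$, and the right map is (O3) for $\partial Z\to Z$. Both are equivalences. Hence so is the middle map, which is (O1) for $\Upsilon$.
\end{proof}

\subsection{De Rham context}

Let $\kk$ be a field of characteristic zero, and let $X$ be smooth, separated and of finite type, of pure dimension $e$. Take $S=X_{dR}$ and $\cL=\cO[2e]$.

\subsubsection{The boundary and its Hodge filtration}

For a patch $U=\Spec B$, let $\dd_q\subset B^{\otimes(q+1)}$ be the ideal of the diagonal, and put $B_{q,m}=B^{\otimes(q+1)}/\dd_q^{m+1}$. These rings are cosimplicial in $q$ and form a tower in $m$. Their spectra have the same underlying space as $U$. So the closed subset $D\cap U$ defines charts $R^\partial\to R^o$ over $X_{dR}$, and functors $\Phi^a$, for each of them.

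Taking colimits over $U\in\mathcal P_\cc$, $q$ and $m$, and letting $\cc$ vary, we get a morphism of sources $\partial X_{dR}\to X_{dR}$. The notation for the second source is justified because $X$ is smooth: its de Rham stack is the quotient of $X$ by the formal neighborhood of the diagonal.

Write $\Gamma^a_{dR}(E)$, for $a=c,o,\partial$, for the relative, absolute and boundary cohomology of this morphism. Write $\Gamma^a(E)$ for those of $\partial X\to X$. Let $E_0$ be the restriction of $E$ to $q=m=0$.

\begin{Claim}\label{claim-hodge}
The functors $\Gamma^a_{dR}(E)$ have decreasing filtrations $F^\bullet$, with $F^0=\Gamma^a_{dR}(E)$ and $F^{e+1}=0$, such that
$$
\mathrm{gr}^i\,\Gamma^a_{dR}(E)\simeq\Gamma^a\big(E_0\otimes\Omega^i_X[-i]\big)\,.
$$
Cup products are filtered, and are given on graded pieces by the exterior product.
\end{Claim}
\begin{proof}
Work on a collar where $E$ is defined, and put
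$$
F^i(M):=\lim_{I,q,m}E_{I,q,m}\otimes\Phi^a\big(\dd_q^iB_{q,m}\otimes M\big)\,,\qquad B=\cO(U_I)\,.
$$
This filtration is multiplicative because the $\dd_q$-adic one is. It is complete because it is finite for each $m$.

In $\mathrm{gr}^i$ the tower is constant for $m\geq i$, and involves only the coherent $B$-modules $\dd_q^i/\dd_q^{i+1}$. Over $X$ these are the vector bundles $\Sym^i\mathcal N^q$, where $\mathcal N^q$ is the conormal bundle of $X$ in $X^{q+1}$. At $m=0$ the cosimplicial ring is constant, so $E$ is constant there too, with value $E_0$. Claim \ref{claim-coherent} gives
$$
\mathrm{gr}^i(M)\simeq\lim_I\mathrm{Tot}\Big(\Sym^i\mathcal N^\bullet(U_I\cap X)\otimes E_{0,I}\otimes\Phi^a(B\otimes M)\Big)\,.
$$
The normalization of $\mathcal N^\bullet$ is $\Omega^1_X[-1]$. That of $\Sym^i\mathcal N^\bullet$ is a complex of vector bundles in degrees $\leq i$. So the totalization is a finite limit and commutes with the tensor product. In characteristic zero, the Eilenberg-Zilber theorem identifies $\mathrm{Tot}\Sym^i\mathcal N^\bullet$ with $\Sym^i(\Omega^1_X[-1])=\Omega^i_X[-i]$, compatibly with products.

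This gives the graded pieces. They vanish for $i>e$, so $F^{e+1}=0$ by completeness. They are unchanged when the collar is refined, hence so is every $F^i$.
\end{proof}

\subsubsection{The relative orientation}

By Claim \ref{claim-hodge} we have $F^e\Gamma^c_{dR}(\cL)\simeq\Gamma_c(X;\cK_X)$.

\begin{Thm}\label{thm-dR}
The canonical class of Theorem \ref{thm-scheme} extends from $F^e$ to a relative fundamental class on $\partial X_{dR}\to X_{dR}$. The extension is unique up to a contractible choice, and it is a relative orientation.
\end{Thm}
\begin{proof}
By resolution of singularities there is a collar with $\Xb$ smooth. Applying $\varepsilon$ termwise gives a filtered map
$$
\Gamma^c_{dR}(\cO)(V)\longrightarrow\lim_{I,q,m}(B_{q,m}\otimes V)\simeq\Gamma(\Xb,\Omega^\bullet_{\Xb})\otimes V\,.
$$
For $V=\kk$ the last equivalence is the filtered comparison of infinitesimal and de Rham cohomology \cite[\S7]{BO}. It follows for all $V$ by passing to graded pieces as above. The de Rham trace $\Gamma(\Xb,\Omega^\bullet_{\Xb})\to\kk[-2e]$ restricts to the Serre trace on $F^e=\Gamma(\Xb,\Omega^e_{\Xb})[-e]$ \cite{Ha2}. Composing with it gives an extension.

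The space of extensions is a torsor under $\Omega^\infty\big((\Gamma^c_{dR}(\cL)/F^e)^*(\kk)\big)$. By Theorem \ref{thm-scheme}, this spectrum is an iterated extension of the $\Gamma(X,\Omega^i_X)[-i]$ for $1\leq i\leq e$. These have no homotopy in non-negative degrees, which proves uniqueness.

Finally, the product of $F^i$ and $F^{i'}$ lands in $F^{i+i'}$, which is zero for $i+i'>e$. So for each dual triple the duality map refines to a compatible family of maps
$$
F^i\Gamma^a_{dR}(E)\longrightarrow\big(\Gamma^b_{dR}(E^\vee\otimes\cL)/F^{e+1-i}\big)^*[\delta]\,.
$$
On $\mathrm{gr}^i$ it is given by the perfect pairing $\Omega^i_X\otimes\Omega^{e-i}_X\to\Omega^e_X$ and the class on $F^e$. That is the duality map of Theorem \ref{thm-scheme} for $E_0\otimes\Omega^i_X[-i]$, which is an equivalence. The filtrations are finite, so the result follows.
\end{proof}

The statement in the Introduction now follows from Theorem \ref{thm-main} and Example \ref{exa-untwisted}, together with Theorems \ref{thm-betti}, \ref{thm-divisor} and \ref{thm-dR}.

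\begin{Exa}
Duality of perfect complexes does not suffice in families, even when all fibers have finite dimensional cohomology. Let $X=\mathbb A^1$, $A=\kk[\lambda]$ and $E=(\cO,d+\lambda\,dx)$. The operator $\partial_x+\lambda$ on $A[x]$ is injective. Its cokernel is generated by the $x^j$, with relations $\lambda x^j=-jx^{j-1}$. Hence
$$
\Gamma(X_{dR};E,A)\simeq\big(\kk[\lambda^{\pm1}]/\kk[\lambda]\big)[-1]\,.
$$
So the tangent complex of $\Map(X_{dR},BGL_2)$ at $E\oplus\cO$ is not perfect. Restriction to the boundary is nevertheless Lagrangian at this point. For instance, (O2) identifies $\Gamma^c_{dR}(E^\vee)(A)$ with $\kk[\![\lambda]\!][-2]$.
\end{Exa}

\section*{Concluding remarks}
\addcontentsline{toc}{section}{Concluding remarks}

\subsection*{Finiteness of the target}

The only finiteness hypothesis left in Theorem \ref{thm-main} is that the target has a perfect cotangent complex. Definition \ref{def-symp} makes sense without it, so one may ask whether it can be dropped. The following shows that this cannot be done in ZFC.

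Let $\kk=\mathbb Z$ and $\Y(A)=\Omega^\infty\big(A^{(\mathbb N)}\times A^{\mathbb N}\big)$. This is the colimit of the schemes $\mathbb A^r\times\mathbb A^{\mathbb N}$, which carry the compatible closed forms $\sum_{i\leq r}dp_i\wedge dq_i$. By (D1), the functors $M^{(\mathbb N)}$ and $M^{\mathbb N}$ are dual to each other. So $\Y$ is $0$-symplectic.

\begin{Prop}\label{prop-CH}
Assume the continuum hypothesis. Then $\Map(\mathbb A^1,\Y)\to\Map(\partial\mathbb A^1,\Y)$ has no Lagrangian structure of any degree.
\end{Prop}
\begin{proof}
The tangent functor $T$ of $\Map(\mathbb A^1,\Y)$ at the zero map has the direct summand
$$
N\longmapsto(N[x])^{\mathbb N}\simeq\colim_{g\in\mathbb N^{\mathbb N}}\Hom\Big(\bigoplus_i\mathbb Z^{g(i)},N\Big)\,.
$$
By (D1), the derived limit of the system $\big(\bigoplus_i\mathbb Z^{g(i)}\big)_g$ is a summand of $T^*(\mathbb Z)$. The ordinary limit of this system is non-zero. Marde\v si\'c and Prasolov \cite{MP} proved that its $\lim^1$ is non-zero under the continuum hypothesis. So $T^*(\mathbb Z)$ has homotopy in two degrees.

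On the other hand, the relative tangent functor sends $\mathbb Z$ to $\big(H^{(\mathbb N)}\oplus H^{\mathbb N}\big)[-1]$, where $H=\mathbb Z(\!(x^{-1})\!)/\mathbb Z[x]$. This is concentrated in one degree, so it is not a shift of $T^*(\mathbb Z)$.
\end{proof}

\subsection*{Further questions}

We have not written down a comparison between $\Map(\partial X_{dR},BGL_r)$ and the boundary stack of \cite{PT2}, which is defined by other means. Nor do we address the representability of the fibers of $rest$, which is studied there. Finally, we expect our Lagrangian structures to induce shifted Poisson structures on $\Map(\Sigma,\Y)$, and to fit into higher categories like those of \cite{CHS}. Both would require extending these theories beyond perfect cotangent complexes, which is not done here.

\end{document}
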